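\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{float}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Recognising Characteristic Polynomials of Trees and of Indecomposable Integer Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that it is NP-complete to decide whether a given polynomial is the characteristic polynomial of a tree. The same holds for indecomposable Hermitian matrices over $\Z$, or over the integers of any imaginary quadratic field. For the proof we replace trees by block graphs with integer charges, and classify all such graphs whose characteristic polynomial belongs to an explicit family. The classification also shows that it is NP-complete to decide whether a tree is cospectral with a different tree, and \#P-complete to count the trees with a given spectrum.
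\end{abstract}

\section{Introduction}

For a square matrix $A$, write $\chi_A(x)=\det(xI-A)$. The \emph{characteristic polynomial} of a graph is that of its adjacency matrix, and two graphs are \emph{cospectral} if these polynomials agree. If $A$ is an integer symmetric matrix then $\chi_A$ is monic, with integer coefficients and real roots. These conditions do not characterise the polynomials that occur: $x^2-3$ is not one of them, because $3$ is not a sum of two squares. The \emph{recognition problem} for a class of matrices or graphs asks whether a given polynomial is the characteristic polynomial of some member of the class.

Individual eigenvalues are subject to no further restriction. Estes showed in \cite{Estes} that every totally real algebraic integer is an eigenvalue of an integer symmetric matrix, and in \cite{Salez} Salez proved that the adjacency matrix of a tree can always be used. Li, So and Gutman \cite{LSG} deduced that the characteristic polynomial of any graph divides that of a tree.

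Much less is known when no extra eigenvalues are allowed. Estes and Guralnick \cite{EsGu} proposed that every separable monic integer polynomial with real roots is at least the minimal polynomial of an integer symmetric matrix. Dobrowolski \cite{Dob} refuted this with a bound on the discriminant, and counterexamples are now known in every degree from six onwards \cite{McYa}. Elgamal \cite{Elg} has recently shown that the question is decidable in degree five. For characteristic polynomials decidability is clear, since only finitely many matrices have a given order and spectrum. What one would like is an efficient test.

Trees are the natural first case. Their characteristic polynomials are computed by a simple recursion, and their isomorphism problem is easy. Schwenk proved in \cite{Schwenk} that almost every tree is cospectral with a different tree, and McKay \cite{McKay} extended this to other matrices attached to a tree. These arguments supply sufficient conditions for a tree to have a cospectral mate, but no test that applies to every tree. The closest hardness result in the literature that we know of is that of Borobia and Canogar \cite{BoCa}, who used the partition problem to show that it is NP-hard to recognise real spectra of nonnegative real matrices. To our knowledge, the complexity of recognising the spectra of trees has not previously been determined.

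Here we show that this problem is NP-complete, already for trees of diameter at most ten. So is the problem of deciding whether a given tree is cospectral with another tree. Unless $\mathrm{NP}=\mathrm{coNP}$, therefore, no system of efficiently verifiable obstructions can account for all the polynomials that fail to occur.

The main work is to list all the trees having certain characteristic polynomials. That list is given in Theorem \ref{classification}, and its consequences in Theorems \ref{recognition} and \ref{mates}. Proposition \ref{diameter4} shows that recognition is easy for diameter at most four.

\section{Integer Symmetric Matrices and Trees}

Throughout, $\cO$ is either $\Z$ or the ring of integers of a fixed imaginary quadratic field. We regard a Hermitian $\cO$-matrix $A$ as a graph, as McKee and Smyth \cite{McSm} do over $\Z$ and Taylor \cite{Taylor} does over quadratic rings. Vertex $i$ has \emph{charge} $A_{ii}$, and a nonzero entry $A_{ij}$ with $i\ne j$ gives an edge of \emph{weight} $|A_{ij}|^2$. We call $A$ \emph{indecomposable} if this graph is connected.

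We write $\|X\|$ for the operator norm of $X$. Two classical results will be used repeatedly.

\begin{theorem}[Cauchy, Weyl; see \cite{Horn}, Section 4.3]\label{interlacing}
Let $X$ and $Y$ be Hermitian matrices of the same order, and let $\lambda_i$ denote the $i$th largest eigenvalue.
\begin{itemize}
\item[(i)] (Interlacing.) If $X'$ arises from $X$ by deleting one row and the corresponding column, then $\lambda_i(X)\ge\lambda_i(X')\ge\lambda_{i+1}(X)$.
\item[(ii)] $|\lambda_i(X+Y)-\lambda_i(X)|\le\|Y\|$ for all $i$.
\end{itemize}
\end{theorem}

We also need the Schur complement formula for a real symmetric matrix:
\begin{equation}\label{schur}
M=\begin{pmatrix}c&v^T\\ v&N\end{pmatrix}
\quad\Longrightarrow\quad
\chi_M(y)=\chi_N(y)\bigl(y-c-v^T(yI-N)^{-1}v\bigr).
\end{equation}

The rank of the adjacency matrix of a tree is twice the size of a largest matching \cite{CvGu}. Combined with K\H{o}nig's theorem, this gives:

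\begin{lemma}\label{cover}
A tree with exactly $2k$ nonzero eigenvalues has a set of $k$ vertices that meets every edge.
\end{lemma}

Among indecomposable matrices, trees can be detected from the spectrum:

\begin{lemma}\label{istree}
Let $A$ be an indecomposable Hermitian $\cO$-matrix of order $\nu$ with $\tr A^2=2(\nu-1)$. Then the graph of $A$ is a tree, and $\chi_A$ is the characteristic polynomial of that tree.
\end{lemma}

\begin{proof}
The trace of $A^2$ is the sum of the squares of the charges plus twice the sum of the edge weights. There are at least $\nu-1$ edges, and each weight is a positive integer. So all charges vanish and there are exactly $\nu-1$ edges, each of weight $1$. Working outwards from a root, we may conjugate $A$ by a diagonal unitary matrix so that every nonzero entry becomes $1$.
\end{proof}

\section{Three-Dimensional Matchings and 4-Partitions}

An instance of \emph{three-dimensional matching} is a set of triples $\mathcal{T}\subseteq\{1,\ldots,r\}^3$. A \emph{perfect matching} is a subset of $\mathcal{T}$ in which each of $1,\ldots,r$ occurs exactly once in each coordinate. Our hardness results are derived from the following.

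\begin{theorem}[(i) Karp \cite{Karp}; (ii), (iii) Bosboom et al.\ \cite{Bos}, Section 2]\label{3dm}
For instances of three-dimensional matching:
\begin{itemize}
\item[(i)] It is NP-complete to decide whether there is a perfect matching;
\item[(ii)] Given one perfect matching, it is NP-complete to decide whether there is another;
\item[(iii)] It is \#P-complete to count the perfect matchings.
\end{itemize}
\end{theorem}

\begin{definition}
A \emph{4-partition instance} with parameters $(n,S)$, where $n$ and $S$ are positive integers, is a multiset $\cA$ of $4n$ integers from $\{1,\ldots,S\}$ with sum $nS$. (In particular $S\ge4$.) A \emph{solution} is a partition of $\cA$ into $n$ quadruples, each with sum $S$. Equal members of $\cA$ are not distinguished, so a solution is a multiset of multisets.
\end{definition}

The next construction is essentially that of Garey and Johnson (\cite{GJ}, Theorem 4.3). We include it because we need an exact correspondence between solutions.

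\begin{lemma}\label{4part}
Let $\mathcal{T}\subseteq\{1,\ldots,r\}^3$, and suppose that each of $1,\ldots,r$ occurs in each coordinate. In polynomial time one can construct a 4-partition instance with $n=|\mathcal{T}|$ and $S=O(r^4)$, together with a polynomial-time bijection from the perfect matchings of $\mathcal{T}$ to the solutions.
\end{lemma}

\begin{proof}
We write integers as five digits in base $32r+1$, most significant first. Put $S=(15,r,r,r,2)$. For each $(i,j,l)\in\mathcal{T}$, include the number $(8,r-i,r-j,r-l,0)$. For each coordinate and each $i$, include as many further numbers as there are triples with $i$ in that coordinate. One of these is \emph{genuine} and the others are \emph{spare}, with the following values:
\[
\begin{array}{c|c|c}
\text{coordinate}&\text{genuine}&\text{spare}\\ \hline
1&(1,i,0,0,2)&(1,i,0,0,0)\\
2&(2,0,i,0,0)&(2,0,i,0,1)\\
3&(4,0,0,i,0)&(4,0,0,i,1)
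\end{array}
\]
This gives $4n$ positive integers, each less than $S$, with sum $nS$.

No carries occur when four of them are added. If their sum is $S$, then their leading digits must be $1,2,4,8$. The middle digits show that they represent a triple and its three entries. The last digit shows that those entries are either all genuine or all spare. Hence in any solution the triples accompanied by genuine numbers form a perfect matching. Conversely, each perfect matching arises in this way from exactly one solution.
\end{proof}

\section{Charged Block Graphs}

By a \emph{charged graph} we now mean a simple graph $H$ with an arbitrary integer charge $d_u$ at each vertex $u$. Its matrix $M_H$ is the adjacency matrix with the charges placed on the diagonal, and $\chi_H=\chi_{M_H}$. Isomorphisms are required to preserve charges.

A \emph{block graph} is a connected graph in which the vertices of every cycle are pairwise adjacent. Its maximal cliques are its \emph{blocks}. Two vertices lie together in at most one block, and the incidence graph of vertices and blocks is a tree.

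\begin{definition}\label{treedef}
Let $H$ be a charged block graph on $k\ge2$ vertices, and let $D$ be an integer with $D+d_u\ge k$ for all $u$. The tree $T_D(H)$ is obtained from the incidence graph of vertices and blocks by attaching leaves to each vertex $u$ of $H$ until its degree is $D+d_u$.
\end{definition}

Attaching leaves to control the squares of the eigenvalues is a familiar device in the construction of integral trees; see for instance \cite{Csik}.

Fix a 4-partition instance $\cA$ with parameters $(n,S)$, and put
\[
R=10n^2S,\qquad m(a)=R^2-a^2,\qquad p(y)=y^2-4y+S-R^2,
\]
\[
k=1+4n+\sum_{a\in\cA}m(a),\qquad \Lambda=(5k)^6,\qquad D=(8k\Lambda)^2 .
\]
Define monic integer polynomials of degrees $k-1$ and $k$ by
\begin{align}
F_0(y)&=(y^2-R^2)^{3n}\,p(y)^n\prod_{a\in\cA}(y-a)^{m(a)-1},\label{F0}\\
F(y)&=F_0(y)\left(y-\Lambda-\frac{n(4y-S)}{p(y)}\right).\label{F}
\end{align}
Finally, let $\tau$ be the sum of the roots of $F$, and put
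\[
\nu=1+kD+\tau,\qquad f_{\cA}(x)=x^{\nu-2k}F(x^2-D).
\]
All of these depend only on $\cA$, and are defined whether or not it has a solution.

\begin{definition}\label{Hdef}
For $a\in\cA$, let $B_a$ be the star whose centre has charge $-a$ and which has $m(a)$ leaves, each of charge $a$. Given a solution $\cP$, form a charged graph $H(\cP)$ as follows:
\begin{itemize}
\item[(i)] Take one star $B_a$ for each member $a$ of $\cA$;
\item[(ii)] For each quadruple of $\cP$, join the four corresponding centres to one another and increase each of their charges by $1$;
\item[(iii)] Add a vertex $h$ of charge $\Lambda$, joined to all $4n$ centres.
\end{itemize}
This is a block graph, with blocks of orders $2$ and $5$ (Fig.~\ref{Hfigure}). We put $T(\cP)=T_D(H(\cP))$.
\end{definition}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.1,v/.style={fill=black,circle,inner sep=1.7pt}]
\node (h) at (0,2) [v,label=above:{\scriptsize$\Lambda$}] {};
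\node (q1) at (-2.4,0.9) [v,label=above left:{\scriptsize$1-a_1$}] {};
\node (q2) at (-1.1,-0.2) [v,label=left:{\scriptsize$1-a_2$}] {};
\node (q3) at (1.1,-0.2) [v,label=right:{\scriptsize$1-a_3$}] {};
\node (q4) at (2.4,0.9) [v,label=above right:{\scriptsize$1-a_4$}] {};
\draw (q1)--(q2)--(q3)--(q4)--(q1)--(q3) (q2)--(q4);
\foreach \i/\x/\y in {1/-3.4/-0.3,2/-1.1/-1.3,3/1.1/-1.3,4/3.4/-0.3}{
\draw (h)--(q\i);
\node (l\i) at (\x-0.45,\y) [v,label=below:{\scriptsize$a_{\i}$}] {};
\node (r\i) at (\x+0.45,\y) [v,label=below:{\scriptsize$a_{\i}$}] {};
\node at (\x,\y) {$\cdots$};
\draw (l\i)--(q\i)--(r\i);
}
\end{tikzpicture}
\caption{The part of $H(\cP)$ belonging to a quadruple $\{a_1,a_2,a_3,a_4\}$, with charges shown. \emph{(The $i$th centre has $m(a_i)$ leaves; the top vertex $h$ is shared by all $n$ quadruples.)}}
\label{Hfigure}
\end{figure}

Our results are as follows. Polynomials are given by the full list of their coefficients, in binary.

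\begin{theorem}\label{classification}
Every tree with characteristic polynomial $f_{\cA}$ is isomorphic to $T(\cP)$ for exactly one solution $\cP$ of $\cA$. Conversely, each $T(\cP)$ has characteristic polynomial $f_{\cA}$ and diameter at most $10$.
\end{theorem}

\begin{theorem}\label{recognition}
The recognition problem is NP-complete for each of the following classes:
\begin{itemize}
\item[(i)] Trees;
\item[(ii)] Trees of diameter at most $\Delta$, for any fixed $\Delta\ge10$;
\item[(iii)] Indecomposable integer symmetric matrices;
\item[(iv)] Indecomposable Hermitian matrices over the ring of integers of any fixed imaginary quadratic field.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mates}
It is NP-complete to decide whether a given tree is cospectral with a tree not isomorphic to it. Further, it is \#P-complete to count the isomorphism classes of trees with a given characteristic polynomial.
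\end{theorem}

\begin{proposition}\label{diameter4}
The recognition problem for trees of diameter at most $4$ can be solved in polynomial time.
\end{proposition}

By Lemma \ref{istree}, the first statement of Theorem \ref{mates} is unchanged if the mate is allowed to be any connected graph. Connectedness is essential to our argument, and we make no claim about decomposable matrices or disconnected mates.

\section{Trees with Clustered Eigenvalues}

We first show that a tree whose positive eigenvalues are sufficiently close together must arise from Definition \ref{treedef}. In this section $F$, $k$ and $D$ are general.

\begin{proposition}\label{treetoblock}
Let $F\in\Z[y]$ be monic of degree $k\ge2$, with all its roots in $[-\Omega,\Omega]$ for some integer $\Omega\ge1$. Let $\tau$ be the sum of the roots, and put
\[D=(4k\Omega)^2,\qquad \nu=1+kD+\tau,\qquad f(x)=x^{\nu-2k}F(x^2-D).\]
Then $H\mapsto T_D(H)$ induces a bijection from the isomorphism classes of charged block graphs with characteristic polynomial $F$ to those of trees with characteristic polynomial $f$.
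\end{proposition}

\begin{proof}
Suppose that $\chi_H=F$. The charges of $H$ lie between its extreme eigenvalues, so $T_D(H)$ is defined. One side of its bipartition is $V(H)$, so it has $\sum_u(D+d_u)=\nu-1$ edges. Write its adjacency matrix as
\[\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\]
where the rows of $B$ are indexed by $V(H)$. Then $BB^T=DI+M_H$, and so the characteristic polynomial is $f$.

Since $\nu>2k$, the set $V(H)$ is the smaller side of the bipartition. Its degrees in the tree give the charges of $H$, and its pairs at distance two give the edges. Hence $T_D(H)$ determines $H$.

Now let $T$ be any tree with characteristic polynomial $f$. It has exactly $2k$ nonzero eigenvalues, so by Lemma \ref{cover} some set $U$ of $k$ vertices meets every edge. The square of each eigenvalue is at most $D+\Omega$. The same bound therefore holds for each degree, which is a diagonal entry of the square of the adjacency matrix. On the other hand,
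\[\sum_{u\in U}\deg u\ \ge\ \nu-1\ \ge\ k(D-\Omega).\]
So every $u\in U$ has degree at least $D-(2k-1)\Omega\ge\delta+1$, where $\delta=D-2k\Omega$.

Suppose that two vertices of $U$ are adjacent. Then $T$ has an induced subgraph consisting of an edge with $\delta$ leaves at each end. The largest eigenvalue $\xi$ of this subgraph satisfies $\xi^2=\xi+\delta$. As $\delta\ge(3k\Omega)^2$, we obtain
\[\xi^2\ge\delta+\sqrt{\delta}\ge D+k\Omega>D+\Omega,\]
contrary to interlacing. Hence $U$ is one side of the bipartition of $T$.

Define a charged graph $H$ on $U$ by giving $u$ the charge $\deg u-D$, and joining two vertices if they have a common neighbour in $T$. It is connected. Common neighbours in a tree are unique, so again $BB^T=DI+M_H$, and thus $\chi_H=F$.

A cycle $u_1u_2\cdots u_l$ of $H$ gives a closed walk $u_1w_1u_2w_2\cdots u_lw_lu_1$ in $T$. If $w_{i-1}\ne w_i$ for some $i$ (indices modulo $l$), then $u_i$ separates these two vertices in $T$, while the rest of the walk joins them without passing through $u_i$. So all the $w_i$ coincide. It follows that $H$ is a block graph, whose blocks are the neighbourhoods of the vertices outside $U$ that are not leaves. Therefore $T\cong T_D(H)$.
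\end{proof}

\section{The Polynomial $F$}

We return to the polynomials (\ref{F0}) and (\ref{F}).

\subsection{The graphs $H(\cP)$ are cospectral}

\begin{proposition}\label{Hpoly}
For every solution $\cP$ we have $\chi_{H(\cP)}=F$. Distinct solutions give non-isomorphic charged graphs.
\end{proposition}

\begin{proof}
By (\ref{schur}), the star $B_a$ has characteristic polynomial
\[(y-a)^{m(a)-1}\bigl((y+a)(y-a)-m(a)\bigr)=(y-a)^{m(a)-1}(y^2-R^2).\]
By Cramer's rule, the diagonal entry of $(yI-M_{B_a})^{-1}$ at the centre is $(y-a)/(y^2-R^2)$. The denominator is independent of $a$ and the numerator is linear in $a$; this is the reason for the choice of $m(a)$.

Let $K$ be the matrix of the disjoint union of the four stars belonging to a quadruple $Q$, and let $u$ be the indicator vector of their centres. Since $Q$ has sum $S$,
\[\gamma:=u^T(yI-K)^{-1}u=\frac{4y-S}{y^2-R^2},\qquad 1-\gamma=\frac{p(y)}{y^2-R^2}.\]
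Step (ii) of Definition \ref{Hdef} replaces $K$ by $K'=K+uu^T$. The usual formulae for a rank one perturbation give
\[\chi_{K'}=(1-\gamma)\chi_K=(y^2-R^2)^3p(y)\prod_{a\in Q}(y-a)^{m(a)-1}\]
and
\[u^T(yI-K')^{-1}u=\frac{\gamma}{1-\gamma}=\frac{4y-S}{p(y)}.\]
Applying (\ref{schur}) at the vertex $h$ now yields $\chi_{H(\cP)}=F$.

The vertex $h$ is the only one of charge $\Lambda$. Its neighbours form $n$ cliques, whose charges give back the quadruples of $\cP$.
\end{proof}

\subsection{A real matrix with characteristic polynomial $F$}

Even when $\cA$ has no solution, there is a real matrix with which a hypothetical charged graph can be compared.

Let $\theta_\pm=2\pm\sqrt{R^2+4-S}$ be the roots of $p$. Since $p(S/4)=S^2/16-R^2<0$, we have $\theta_-<S/4<\theta_+$. Hence
\[\frac{n(4y-S)}{p(y)}=\frac{\omega_+}{y-\theta_+}+\frac{\omega_-}{y-\theta_-},\qquad\text{where }\omega_\pm>0,\quad\omega_++\omega_-=4n.\]
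Let $N_*$ be a real diagonal matrix with characteristic polynomial $F_0$. Choose one position holding $\theta_+$ and one holding $\theta_-$. Let $v_*$ have the entries $\sqrt{\omega_+}$ and $\sqrt{\omega_-}$ in those positions, and zeros elsewhere. By (\ref{schur}), the matrix
\[M_*=\begin{pmatrix}\Lambda&v_*^T\\ v_*&N_*\end{pmatrix}\]
has characteristic polynomial $F$. Moreover,
\[p(N_*)v_*=0,\qquad \|N_*\|\le R+2\le k,\qquad |v_*|^2=4n\le k.\]

The numbers $\mu_j^*=v_*^TN_*^jv_*$ satisfy
\[\sum_{j\ge0}\mu^*_jy^{-j-1}=\frac{n(4y-S)}{p(y)}.\]
They are integers because $p$ is monic, and the first two are
\begin{equation}\label{firstmoments}
\mu_0^*=4n,\qquad \mu_1^*=n(16-S).
\end{equation}
Comparing $M_*$ with its diagonal by Theorem \ref{interlacing}(ii), and noting that its largest eigenvalue is at least the diagonal entry $\Lambda$, we obtain:

\begin{lemma}\label{roots}
The largest root of $F$ lies in $[\Lambda,\Lambda+k]$, and all the others lie in $[-2k,2k]$.
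\end{lemma}

\subsection{Isolating the large charge}

The largest root of $F$ records the first few moments at a single vertex, much as a real number records its digits in a large base.

\begin{proposition}\label{isolate}
Let $H$ be a charged graph with $\chi_H=F$, and let $h$ be a vertex of largest charge. Let $N$ be the matrix of $H-h$, and let $v$ be the indicator vector of the neighbours of $h$. Then
\[d_h=\Lambda,\qquad p(N)v=0,\qquad \chi_N=F_0,\]
and $v^TN^jv=\mu_j^*$ for all $j\ge0$.
\end{proposition}

\begin{proof}
The adjacency matrix of a simple graph on at most $k$ vertices has norm at most $k$. By Theorem \ref{interlacing}(ii) and Lemma \ref{roots}, every charge other than $d_h$ therefore lies in $[-3k,3k]$. So $\|N\|\le4k$.

Put $\mu_j=v^TN^jv$, and define
\[\varepsilon_{-1}=d_h-\Lambda,\qquad\varepsilon_j=\mu_j-\mu_j^*\quad(j\ge0).\]
These are integers, and $|\varepsilon_j|\le2k(4k)^j\le(4k)^{j+1}$ for $j\ge0$.

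Let $\lambda\ge\Lambda$ be the largest root of $F$. It exceeds both $\|N\|$ and $\|N_*\|$. Applying (\ref{schur}) to $M_H$ and to $M_*$ at $y=\lambda$ gives
\[d_h+\sum_{j\ge0}\mu_j\lambda^{-j-1}\ =\ \lambda\ =\ \Lambda+\sum_{j\ge0}\mu_j^*\lambda^{-j-1},\]
so $\sum_{j\ge-1}\varepsilon_j\lambda^{-j-1}=0$. If the first nonzero $\varepsilon_j$ had $j\le4$, we would have
\[1\le|\varepsilon_j|\le\sum_{i\ge1}\frac{|\varepsilon_{j+i}|}{\lambda^i}\le(4k)^5\sum_{i\ge1}\Bigl(\frac{4k}{\lambda}\Bigr)^i\le\frac{2(4k)^6}{(5k)^6}<1.\]
Hence $d_h=\Lambda$, and $\mu_j=\mu_j^*$ for $0\le j\le4$.

Since $p^2$ has degree four, it follows that
\[|p(N)v|^2=v^Tp(N)^2v=v_*^Tp(N_*)^2v_*=0.\]
The sequences $(\mu_j)$ and $(\mu_j^*)$ therefore satisfy the same second order recurrence, and so they agree for all $j$. Thus $v^T(yI-N)^{-1}v=n(4y-S)/p(y)$. Comparing (\ref{schur}) with (\ref{F}) gives $\chi_N=F_0$.
\end{proof}

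\section{Classification of Charged Block Graphs with Characteristic Polynomial $F$}

The remaining ingredient of Theorem \ref{classification} is the converse of Proposition \ref{Hpoly}:

\begin{proposition}\label{rigid}
Every charged block graph $H$ with $\chi_H=F$ is isomorphic to $H(\cP)$ for some solution $\cP$.
\end{proposition}

Fix such an $H$, and take $h$, $N$ and $v$ as in Proposition \ref{isolate}. Let $C$ be the set of neighbours of $h$. By (\ref{firstmoments}), $|C|=4n$.

\subsection{The form of $H$}

A path in $H-h$ between two distinct vertices of $C$ extends to a cycle through $h$. As $H$ is a block graph, the vertices of the path then all lie in $C$ and are pairwise adjacent. This has two consequences:
\begin{itemize}
\item The components of the graph induced on $C$ are complete. We refer to them as the \emph{cliques} of $C$.
\item Each component of $H-(C\cup\{h\})$ is adjacent to at most one vertex of $C$. Since $H$ is connected, it is adjacent to exactly one.
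\end{itemize}
For $q\in C$, let $W_q$ be the union of the components of $H-(C\cup\{h\})$ adjacent to $q$. Let $m_q=|W_q|$, and let $N_q$ be the principal submatrix of $N$ on $W_q$.

Put $z=Nv$ and $b_q=4-z_q$. If $q$ lies in a clique of size $s$, then $z_q=d_q+s-1$, so
\begin{equation}\label{dq}
d_q=5-s-b_q.
\end{equation}
Also, by (\ref{firstmoments}),
\begin{equation}\label{sumb}
\sum_{q\in C}b_q=16n-v^TNv=nS.
\end{equation}
For a clique $Q$, write $\sigma_Q=\sum_{q\in Q}b_q$.

\begin{lemma}\label{form}
Let $q$ lie in a clique $Q$ of size $s$. Then:
\begin{itemize}
\item[(i)] Every vertex of $W_q$ is adjacent to $q$;
\item[(ii)] Every row of $N_q$ has sum $b_q$, and every eigenvalue of $N_q$ is at most $b_q$;
\item[(iii)] $m_q=R^2-b_q^2+(4-s)b_q+\sigma_Q-S$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $p(N)v=0$ reads
\begin{equation}\label{local}
Nz=4z+(R^2-S)v.
\end{equation}
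For $w\in W_q$ we have $v_w=0$, while $z_w$ is $1$ if $w$ is adjacent to $q$ and $0$ otherwise.

If $w\in W_q$ is not adjacent to $q$, then (\ref{local}) at $w$ says that no neighbour of $w$ is adjacent to $q$ either. The same would then be true throughout the component of $w$ in $W_q$, contrary to the definition of $W_q$. This proves (i).

Now (\ref{local}) at $w\in W_q$ says that $z_q$ plus the row sum of $N_q$ at $w$ equals $4$. So that row sum is $b_q$. The off-diagonal entries of $N_q$ are nonnegative, and the bound on the eigenvalues follows from Gershgorin's theorem. This proves (ii).

Finally, (\ref{local}) at $q$ reads
\[(d_q-1)z_q+\sum_{q'\in Q}z_{q'}+m_q=4z_q+R^2-S.\]
Substituting $z_{q'}=4-b_{q'}$ and (\ref{dq}) gives (iii).
\end{proof}

\subsection{Recovering the multiset $\cA$}

\begin{lemma}\label{size}
For every $q\in C$ we have $m_q\le R^2+8nR$.
\end{lemma}

\begin{proof}
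Put $\beta_q=b_q-2$. If $q$ lies in a clique $Q$ of size $s$, Lemma \ref{form}(iii) becomes
\[m_q=(R^2-S+4)-\beta_q^2-s\beta_q+\sum_{q'\in Q}\beta_{q'}.\]
Sum this over $Q$. The last two terms cancel, and since $m_q\ge0$ and $S\ge4$ we find that $\sum_{q\in Q}\beta_q^2\le sR^2$. By the Cauchy--Schwarz inequality, $\sum_{q\in Q}\beta_q\le sR$. Also $-\beta_q^2-s\beta_q\le s^2/4$. As $s\le4n$ and $n\le R$,
\[m_q\le R^2+s^2/4+sR\le R^2+8nR.\qedhere\]
\end{proof}

\begin{lemma}\label{multiset}
The multiset $\{b_q:q\in C\}$ is equal to $\cA$.
\end{lemma}

\begin{proof}
List $\cA$ as $a_1\ge\cdots\ge a_{4n}$, and the $b_q$ as $b_{(1)}\ge\cdots\ge b_{(4n)}$. By (\ref{sumb}) the two lists have the same sum, so it is enough to show that $b_{(i)}\ge a_i$ for each $i$.

Since $\chi_N=F_0$, the matrix $N$ has at least $i(R^2-S^2-1)$ eigenvalues in $[a_i,\infty)$. Deleting the $4n$ vertices of $C$ leaves the direct sum of the $N_q$. By interlacing, this still has at least $i(R^2-S^2-1)-4n$ eigenvalues in that interval.

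Suppose that $b_{(i)}<a_i$. By Lemma \ref{form}(ii), at most $i-1$ of the $N_q$ contribute such eigenvalues. So Lemma \ref{size} gives
\[i(R^2-S^2-1)-4n\le(i-1)(R^2+8nR).\]
Using $i\le4n$, $S\ge4$ and $R=10n^2S$, we deduce that
\[R^2\le4n(S^2+2)+32n^2R\le\tfrac{2}{25}R^2+\tfrac45R^2,\]
which is impossible.
\end{proof}

\subsection{Recovering the partition}

\begin{lemma}\label{cliques}
Every clique $Q$ of $C$ has four vertices and satisfies $\sigma_Q=S$.
\end{lemma}

\begin{proof}
Call a clique \emph{balanced} if it has both properties. We bound the multiplicity of $R$ as an eigenvalue of $N$. Suppose that $Nx=Rx$.

Each clique $Q$ is the intersection of $C$ with a component of $H-h$. So $p(N)v=0$ implies that $p(N)\one_Q=0$, where $\one_Q$ is the indicator vector of $Q$. Since $p(R)=S-4R\ne0$, it follows that
\begin{equation}\label{sumzero}
\sum_{q\in Q}x_q=0\qquad\text{for every clique }Q.
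\end{equation}

By Lemma \ref{multiset} we have $b_q\le S<R$. By Lemma \ref{form}(ii), $RI-N_q$ is therefore invertible, with all row sums equal to $R-b_q$. The eigenvector equations on $W_q$ now force
\[x_w=\frac{x_q}{R-b_q}\qquad(w\in W_q).\]
In particular, $x$ is determined by its restriction to $C$.

Let $q$ lie in a clique $Q$ of size $s$. By (\ref{dq}) and (\ref{sumzero}), the eigenvector equation at $q$ is
\[Rx_q=(4-s-b_q)x_q+\frac{m_qx_q}{R-b_q}.\]
If $x_q\ne0$, this gives $m_q=(R+b_q+s-4)(R-b_q)$. Comparison with Lemma \ref{form}(iii) yields
\[(s-4)R=\sigma_Q-S.\]
But $0<\sigma_Q\le nS$ by Lemma \ref{multiset}, so $|\sigma_Q-S|\le nS<R$. Hence $s=4$ and $\sigma_Q=S$.

Thus $x$ vanishes on every clique that is not balanced, and it has sum zero on each balanced clique. The multiplicity of $R$ is therefore at most three times the number of balanced cliques. By (\ref{F0}) that multiplicity is $3n$. So there are at least $n$ balanced cliques, and these exhaust $C$.
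\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
By Lemmata \ref{multiset} and \ref{cliques}, the values $b_q$ on the cliques of $C$ form a solution $\cP$. Equation (\ref{dq}) and Lemma \ref{form}(iii) now give $d_q=1-b_q$ and $m_q=m(b_q)$.

Let $e$ be the total number of edges within the sets $W_q$. By Lemma \ref{form}(ii),
\[\tr N=\sum_{a\in\cA}(1-a)+\sum_{a\in\cA}a\,m(a)-2e.\]
The sum of the roots of $F_0$ is $4n+\sum_{a\in\cA}a(m(a)-1)$, so $e=0$. Hence $W_q$ consists of $m(b_q)$ leaves attached to $q$, each of charge $b_q$. Since $d_h=\Lambda$, we have $H\cong H(\cP)$.
\end{proof}

\subsection{Proof of Theorem \ref{classification}}

By Propositions \ref{Hpoly} and \ref{rigid}, the graphs $H(\cP)$ represent, without repetition, the isomorphism classes of charged block graphs with characteristic polynomial $F$. By Lemma \ref{roots} we may apply Proposition \ref{treetoblock} with $\Omega=2\Lambda$, for which $(4k\Omega)^2=D$. So the trees $T(\cP)$ represent, without repetition, the isomorphism classes of trees with characteristic polynomial $f_{\cA}$.

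Every vertex of $H(\cP)$ is within distance $2$ of $h$. Every vertex of $T(\cP)$ is therefore within distance $5$ of $h$, and the diameter is at most $10$. \qed

\section{Complexity of the Recognition Problems}

The numbers $R$, $k$, $\Lambda$, $D$ and $\nu$ are all bounded by a fixed polynomial in $nS$. For the instances $\cA$ produced by Lemma \ref{4part}, we can therefore write down $f_{\cA}$ in time polynomial in the size of $\mathcal{T}$. Given a perfect matching, we can also write down the corresponding tree $T(\cP)$ in polynomial time.

By Lemma \ref{4part} and Theorem \ref{classification}, the number of isomorphism classes of trees with characteristic polynomial $f_{\cA}$ equals the number of perfect matchings of $\mathcal{T}$. If the hypothesis of Lemma \ref{4part} fails, then there is no perfect matching. In that case we use the polynomial $x^2$ instead, which belongs to no indecomposable Hermitian matrix.

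\begin{proof}[Proof of Theorem \ref{recognition}]
In each case a matrix with the required characteristic polynomial is a certificate. It has polynomial size, because $\sum_{i,j}|A_{ij}|^2=\tr A^2$ is determined by the leading coefficients of $\chi_A$. It can be checked in polynomial time. So the four problems lie in NP.

The hardness of (i) and (ii) follows from Theorem \ref{3dm}(i) and the reduction above. For (iii) and (iv), observe that the squares of the roots of $f_{\cA}$ have sum $2(kD+\tau)=2(\nu-1)$. By Lemma \ref{istree}, $f_{\cA}$ is the characteristic polynomial of an indecomposable Hermitian $\cO$-matrix if and only if it is that of a tree. So the same reduction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mates}]
Trees have canonical forms that can be computed in polynomial time (\cite{AHU}, Section 3.2). Hence the first problem lies in NP and the second in \#P.

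Given $\mathcal{T}$ and one perfect matching, construct the corresponding tree $T(\cP)$. It is cospectral with a non-isomorphic tree precisely when $\mathcal{T}$ has a second perfect matching. So the first problem is NP-hard by Theorem \ref{3dm}(ii). The reduction preserves the number of solutions, so the second is \#P-hard by Theorem \ref{3dm}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{diameter4}]
A tree has diameter at most $4$ if and only if some vertex is within distance $2$ of all the others. Suppose that such a vertex has $r$ neighbours, and that these have $l_1,\ldots,l_r\ge0$ further neighbours. The order of the tree is then $\nu=1+r+\sum l_i$. With $G(y)=\prod_i(y-l_i)$, formula (\ref{schur}) shows that the characteristic polynomial is
\[x^{\nu-2r}\bigl(G(x^2)-G'(x^2)\bigr).\]

Now let $f$ be monic of degree $\nu$. For each $r$ with $0\le r<\nu$, test whether $x^{2r-\nu}f(x)=E(x^2)$ for a polynomial $E$. If so, the only polynomial solution of $G-G'=E$ is
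\[G=E+E'+E''+\cdots.\]
A suitable tree exists if and only if, for some $r$, the roots of this $G$ are nonnegative integers with sum $\nu-1-r$. This can be checked by trial division by $y,y-1,\ldots,y-\nu$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHU} A.~V.~Aho, J.~E.~Hopcroft and J.~D.~Ullman, \emph{The Design and Analysis of Computer Algorithms}, Addison-Wesley, 1974.

\bibitem{BoCa} A.~Borobia and R.~Canogar, The real nonnegative inverse eigenvalue problem is NP-hard, \emph{Linear Algebra Appl.} 522 (2017), 127--139.

\bibitem{Bos} J.~Bosboom, E.~D.~Demaine, M.~L.~Demaine, A.~Hesterberg, R.~Kimball and J.~Kopinsky, Path puzzles: discrete tomography with a path constraint is hard, \emph{Graphs Combin.} 36 (2020), 251--267; arXiv:1803.01176.

\bibitem{Csik} P.~Csikv\'ari, Integral trees of arbitrarily large diameters, \emph{J. Algebraic Combin.} 32 (2010), 371--377.

\bibitem{CvGu} D.~M.~Cvetkovi\'c and I.~Gutman, The algebraic multiplicity of the number zero in the spectrum of a bipartite graph, \emph{Mat. Vesnik} 9 (1972), 141--150.

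\bibitem{Dob} E.~Dobrowolski, A note on integer symmetric matrices and Mahler's measure, \emph{Canad. Math. Bull.} 51 (2008), 57--59.

\bibitem{Elg} M.~Elgamal, Symmetric integer matrices, semisimple adelic periods, and decidability in degree five, arXiv:2612.22046 (2026).

\bibitem{Estes} D.~R.~Estes, Eigenvalues of symmetric integer matrices, \emph{J. Number Theory} 42 (1992), 292--296.

\bibitem{EsGu} D.~R.~Estes and R.~M.~Guralnick, Minimal polynomials of integral symmetric matrices, \emph{Linear Algebra Appl.} 192 (1993), 83--99.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, W.~H.~Freeman, 1979.

\bibitem{Horn} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, Cambridge University Press, 1985.

\bibitem{Karp} R.~M.~Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{LSG} X.~Li, W.~So and I.~Gutman, Constructions of graphs and trees with partially prescribed spectrum, arXiv:1611.01938 (2016).

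\bibitem{McKay} B.~D.~McKay, On the spectral characterisation of trees, \emph{Ars Combin.} 3 (1977), 219--232.

\bibitem{McSm} J.~McKee and C.~Smyth, Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$, \emph{J. Algebra} 317 (2007), 260--290.

\bibitem{McYa} J.~McKee and P.~Yatsyna, Salem numbers of trace $-2$, and a conjecture of Estes and Guralnick, \emph{J. Number Theory} 160 (2016), 409--417.

\bibitem{Salez} J.~Salez, Every totally real algebraic integer is a tree eigenvalue, \emph{J. Combin. Theory Ser. B} 111 (2015), 249--256.

\bibitem{Schwenk} A.~J.~Schwenk, Almost all trees are cospectral, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 275--307.

\bibitem{Taylor} G.~Taylor, Cyclotomic matrices and graphs over the ring of integers of some imaginary quadratic fields, \emph{J. Algebra} 331 (2011), 523--545.

\end{thebibliography}
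\end{document}
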